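\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}
\newcommand{\MinCSP}[1]{\textup{\textsc{Min CSP}}(#1)}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}

\title{Approximate kernelization dichotomy for majority CSPs parameterized by the number of unsatisfied constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preprocessing for $\MinCSP{\Gamma}$, the problem of violating as few constraints as possible in an instance over a finite language $\Gamma$, parameterized by the number of violated constraints. We consider all languages, on all finite domains, that have a majority polymorphism. For these we give a dichotomy with a decidable criterion, the existence of a \emph{set chain}. If $\Gamma$ has a set chain, then $\MinCSP{\Gamma}$ has a randomized constant-factor approximate polynomial kernel. This covers two-variable linear equations modulo any fixed integer. If $\Gamma$ has no set chain and contains equality and the constants, then no constant factor is achievable unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The lower bound uses the recently announced proof of the Unique Games Conjecture.

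The proof has two ingredients of independent interest. The first is a preprocessing algorithm for every language in which unsatisfiability is witnessed by boundedly many walks. The second is that a language with a majority polymorphism and symmetric polymorphisms of all arities always has a witness consisting of one walk.
\end{abstract}

\section{Introduction}

A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite domain $D$. An \emph{instance} over $\Gamma$ is a multiset $I$ of constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$. The \emph{cost} of an assignment is the number of constraints it violates, and $\MinCSP{\Gamma}$ asks for an assignment of minimum cost $\opt(I)$. Equivalently, it asks for a smallest \emph{deletion set}, a set of constraints whose removal makes $I$ satisfiable. Examples include \textsc{Edge Bipartization}, \textsc{Almost 2-SAT}, and \textsc{Unique Label Cover} with a fixed alphabet.

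For the Boolean domain, Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW} determined which of these problems are fixed-parameter tractable in the cost $k$. They also raised the question of classifying polynomial kernels, and noted that it looks difficult as soon as $|D|=3$.

We address this question on domains of every size, for \emph{approximate} kernels~\cite{LPRS}. Such a kernel shrinks an instance to size polynomial in $k$ at the price of a constant factor in the quality of solutions. For the three problems above, no constant factor is achievable in polynomial time under the Unique Games Conjecture. An approximate kernel confines this difficulty to a small instance.

A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that, applied coordinatewise, preserves every relation of $\Gamma$. A \emph{majority} operation satisfies $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. The Boolean languages with a majority polymorphism are exactly the bijunctive ones, and for these an approximate kernel follows from the kernel for \textsc{Almost 2-SAT}~\cite{KW}. We show that on larger domains the majority languages fall into two classes.

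\subsection{Our results}

Let $\mathcal P(D)$ be the set of nonempty subsets of $D$. A map $g\colon D\times\mathcal P(D)\times D\to D$ \emph{preserves} a relation $R\subseteq D^r$ if, for all $a,b\in R$ and all nonempty $T\subseteq R$,
\[
\big(g(a_1,T_1,b_1),\dots,g(a_r,T_r,b_r)\big)\in R,
\]
where $T_i$ is the projection of $T$ to coordinate $i$. It preserves $\Gamma$ if it preserves every relation of $\Gamma$.

\begin{definition}
A \emph{set chain} of $\Gamma$ is a sequence $g_1,\dots,g_n$ of maps preserving $\Gamma$ such that, for all $x,y\in D$ and $i<n$,
\[
g_1(x,\{x\},y)=x,\qquad g_i(x,\{y\},y)=g_{i+1}(x,\{x\},y),\qquad g_n(x,\{y\},y)=y.
\]
\end{definition}

The existence of a set chain is decidable, as it is a reachability question among the binary operations on $D$. Neither a set chain nor a majority polymorphism is affected by adding equality or the \emph{constants}, that is, the unary relations $\{a\}$ for $a\in D$.

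\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite constraint language with a majority polymorphism.
\begin{enumerate}
\item If $\Gamma$ has a set chain, then for some constant $C$ the problem $\MinCSP{\Gamma}$ has a randomized $C$-approximate polynomial kernel.
\item If $\Gamma$ has no set chain and contains equality and the constants, then $\MinCSP{\Gamma}$ has no $C$-approximate polynomial kernel for any constant $C$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{enumerate}
\end{theorem}

The second part also excludes exact polynomial kernels. It uses the proof of the Unique Games Conjecture in the preprint~\cite{UG}; a reader who prefers not to rely on that preprint should add the conjecture as a hypothesis. Theorem~\ref{thm:main} does not classify exact kernels, and it does not classify languages without a majority polymorphism. In these two respects the question of~\cite{KKPW} remains open.

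The kernel comes from a theorem that needs no polymorphisms. Say that $\Gamma$ has \emph{bounded walk width} if every unsatisfiable instance contains a bounded number of walks that are jointly contradictory (Section~\ref{sec:prelim} has the definition).

\begin{theorem}\label{thm:search}
Let $\Gamma$ have bounded walk width. There are a constant $C$ and a randomized polynomial-time algorithm that, given $I$ and $k$, returns a set $Y$ of $k^{\Oh(1)}$ constraints of $I$ with the following property. If $\opt(I)\le k$, then $Y$ contains a deletion set of size at most $C\cdot\opt(I)$.
\end{theorem}

The two parts of Theorem~\ref{thm:main} meet because of the next result. An operation is \emph{symmetric} if permuting its arguments does not change its value.

\begin{theorem}\label{thm:walk}
Let $\Gamma$ have a majority polymorphism and symmetric polymorphisms of all arities. If every walk in an instance $I$ has a realization, then $I$ is satisfiable.
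\end{theorem}

In the terminology of~\cite{CDK}, such a language has caterpillar duality. Here are some examples for Theorem~\ref{thm:main}.
\begin{itemize}
\item Let $g(x,S,y)=y$ if $S=\{y\}$, and $g(x,S,y)=x$ otherwise. This map preserves Boolean 2-clauses and graphs of permutations. It is a set chain of length one for \textsc{Almost 2-SAT} and for \textsc{Unique Label Cover}.

\item Consider equations $av_1+bv_2=c$ modulo a prime power $p^e$. Let $\nu$ be the $p$-adic valuation, with $\nu(0)=\infty$. Put $g(x,S,y)=y$ if $\nu(s-y)>\nu(x-y)$ for all $s\in S$, and $g(x,S,y)=x$ otherwise. Let $x,y,s$ be solutions of the equation. If $a(x_1-y_1)=0$, then $(x_1,y_2)$ and $(y_1,x_2)$ are solutions too. Otherwise, in both coordinates the test for $s$ is equivalent to $\nu(a(s_1-y_1))>\nu(a(x_1-y_1))$. So $g$ preserves the equation and is a set chain of length one. Moreover, $g(x,\{z\},y)$ is a majority polymorphism. By the Chinese remainder theorem, \textsc{Min-2-Lin}$(\mathbb Z_q)$ has a constant-factor approximate polynomial kernel for every fixed $q$.

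\item Let $D=\{0,1,1',2\}$. Let $\Gamma$ consist of equality, the constants, the relation $E=D^2\setminus\{(0,2),(2,0)\}$, and the graph of the transposition $\sigma$ of $1$ and $1'$. A majority polymorphism returns the repeated argument if there is one, and otherwise the first argument in $\{1,1'\}$. Suppose $g$ preserves $\Gamma$. The values $g(0,\{0\},2)$, $g(0,\{1,1'\},2)$, $g(0,\{2\},2)$ are fixed by $\sigma$, so they lie in $\{0,2\}$. Consecutive ones are related by $E$, so all three are equal. Hence there is no set chain, and the second part of Theorem~\ref{thm:main} applies.
\end{itemize}

\subsection{Previous dichotomies and related work}

Bonnet, Egri, and Marx~\cite{BEM} classified the Boolean problems with constant-factor FPT approximations, and the exact classification followed in~\cite{KKPW}. On larger domains, Dabrowski, Jonsson, Ordyniak, Osipov, and Wahlstr\"om~\cite{DJOOW1,DJOOW2} gave FPT approximations for \textsc{Min-2-Lin}$(\mathbb Z_q)$; the first of these papers treats a wider class of rings, using shadow removal. Our second example yields a polynomial kernel, though with a much worse ratio. Polynomial-time constant-factor approximation on finite domains was studied by Dalmau, Krokhin, and Manokaran~\cite{DKM}, also under the assumption that equality is present.

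The closest algorithmic predecessor is the work of Kratsch and Wahlstr\"om~\cite{KW}. We use their closest sets, and we adapt their proofs of the cut-covering lemma and of the representative-pairs lemma for \textsc{Digraph Pair Cut}. Their method has recently been derandomized for \textsc{Odd Cycle Transversal}~\cite{KK}, and polynomial kernels are now known for \textsc{Edge Multiway Cut}~\cite{MWC}. Our reweighting step is the doubling argument of Clarkson~\cite{Cla} and of Br\"onnimann and Goodrich~\cite{BG}.

On the algebraic side, we use the pathwidth duality of Dalmau and Krokhin~\cite{DK}. Set chains are modelled on directed J\'onsson terms~\cite{KKMM}. Lemma~\ref{lem:loop} borrows the arguments with absorbing sets and centers of Barto and Kozik~\cite{BK} and Zhuk~\cite{Zhuk}, and the use of fixed points of automorphisms from~\cite{CK}. We are not aware of an earlier proof of Theorem~\ref{thm:walk}.

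\subsection{Technical overview}

\paragraph{The kernel.} A solution of cost $k$ defines a cut with $\Oh(k)$ arcs in an implication graph. Gammoid methods handle walks that start at a few marked variables, but the walks of an obstruction may start anywhere. We therefore mark variables in rounds. Each round finds polynomially many variables that, for all cheap solutions at once, meet a not yet anchored walk of every relevant obstruction. That walk then splits into two walks starting at a mark. After boundedly many rounds all walks are anchored, and a cut-covering argument applies.

\paragraph{The dichotomy.} Consider a long chain of gadgets, each of which can be satisfied in a ``left'' state and in a ``right'' state. If the two ends are fixed to different states, the chain has to switch somewhere. It may do so gradually, so we single out switches that cannot be subdivided. Each such switch defines an auxiliary language. If one of these languages lacks symmetric polymorphisms, then switching is hard to approximate, and the chain computes the OR of many instances. Otherwise Theorem~\ref{thm:walk} shows that a single walk explains any failure to switch. Simon's factorization theorem then bounds the walk width.

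\paragraph{Structure of the paper.} Section~\ref{sec:prelim} collects definitions and cited results. Sections~\ref{sec:kernel} and~\ref{sec:majority} prove Theorems~\ref{thm:search} and~\ref{thm:walk}. Section~\ref{sec:dich} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The language $\Gamma$ is fixed, and all hidden constants, including exponents, may depend on it.

\subsection{Constraint satisfaction problems and walks}

For binary relations we write $RR'$ for composition from left to right, $R^{-1}$ for the converse, and $A+R$ for the image of a set $A$. A relation $R\subseteq A\times B$ is \emph{subdirect} if its projections are $A$ and $B$.

For all positions $i,j$, including $i=j$, a constraint $R(v_1,\dots,v_r)$ \emph{owns} an \emph{edge} from $v_i$ to $v_j$. The edge is labelled by $\{(a_i,a_j): a\in R\}$. A \emph{walk} $w$ is a sequence of consecutive edges, and $[w]$ is the composition of their labels. We abbreviate $A+[w]$ to $A+w$. A \emph{realization} of $w$ gives a value to each visit of a variable so that consecutive values satisfy the label between them. Different visits of one variable may receive different values.

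An assignment $\alpha$ \emph{respects} a walk $w$ from $u$ to $v$ if $(\alpha(u),\alpha(v))\in[w]$. This holds whenever $\alpha$ satisfies all constraints used by $w$.

\begin{definition}
$\Gamma$ has \emph{walk width at most $h$} if every unsatisfiable instance contains at most $h$ walks such that no assignment respects all of them.
\end{definition}

The possible relations of walks between two given variables can be found by a search in the product of the instance with the monoid of binary relations on $D$. So bounded walk width gives a polynomial-time satisfiability test.

We use two standard facts. A relation preserved by a majority operation is determined by its projections to at most two coordinates~\cite{BP}, and the corresponding CSP with constants is in $\mathsf P$. A nonempty relation preserved by all polymorphisms of $\Gamma$ is a projection of the solution set of some instance over $\Gamma$ and equality~\cite{Gei}.

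\subsection{Approximate kernels}

Following~\cite{LPRS}, the \emph{value} of an assignment for $(I,k)$ is the minimum of its cost and $k+1$. A \emph{$C$-approximate polynomial kernel} consists of two polynomial-time algorithms. The first maps $(I,k)$ to an instance $(I',k')$ of size $k^{\Oh(1)}$. For every $c\ge1$, the second lifts any $c$-approximate solution of $(I',k')$ to a $Cc$-approximate solution of $(I,k)$.

Our randomized algorithms err with probability less than $2^{-2N}$ on $N$-bit inputs, and the lower bound also covers kernels with this error. A gadget is made \emph{crisp} by repeating its constraints $k+1$ times.

\subsection{Results that we use}

\begin{theorem}[Dalmau and Krokhin~\cite{DK}]\label{thm:DK}
If $\Gamma$ has a majority polymorphism, then there is a constant $p$ such that every unsatisfiable instance $I$ admits a homomorphism $O\to I$ from an unsatisfiable instance $O$ that has a path decomposition with bags of size at most $p$.
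\end{theorem}

Here a homomorphism maps variables to variables and constraints to constraints, and the scope of every constraint of $O$ lies in some bag.

\begin{theorem}[Simon~\cite{Simon}]\label{thm:Simon}
Every nonempty word over a finite monoid $M$ has a factorization tree of height bounded in terms of $|M|$. The leaves are the letters, in order. Every internal node either has two children, or all its children evaluate to the same idempotent.
\end{theorem}

\begin{theorem}[Cheriyan, Karloff, and Rabani~\cite{CKR}]\label{thm:CKR}
Given a digraph with nonnegative arc lengths of total at most $\Lambda\ge1$, one can find in polynomial time $\Oh(\Lambda^3)$ arcs that meet every path from $s$ to $t$, for all pairs $(s,t)$ at distance at least $1$.
\end{theorem}

If a language lacks a symmetric polymorphism of some arity, then its basic LP relaxation has infinite integrality gap~\cite{Kun}. In the presence of equality, the reduction of Ene, Vondr\'ak, and Wu~\cite{EVW} turns this gap into Unique Games hardness; see also~\cite[Theorems 1 and 2]{DKM}. Combining it with~\cite{UG}, and replacing weights by repeated constraints, gives the following.

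\begin{theorem}\label{thm:gap}
Let $\Delta$ be a finite language that contains equality and has no symmetric polymorphism of some arity. For every $C$ there is a polynomial-time map from 3-CNF formulas $\varphi$ to instances $J$ over $\Delta$ such that $\opt(J)\le c$ if $\varphi$ is satisfiable, and $\opt(J)>Cc$ otherwise. The threshold $c\ge1$ depends only on $|\varphi|$ and is polynomially bounded.
\end{theorem}

\begin{theorem}[Dell and van Melkebeek~\cite{DvM}]\label{thm:DvM}
Let $t(s)$ be polynomially bounded. Suppose that a polynomial-time player can decide whether at least one of $t(s)$ given 3-CNF formulas of length $s$ is satisfiable, while exchanging $\Oh(t\log t)$ bits with a computationally unbounded player who does not see the input. Then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{theorem}

The first player may use polynomial advice, since it can be added to the advice in the conclusion.

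Finally, let $S$ be a set of vertices in a digraph. The sets that are linked from $S$ by vertex-disjoint paths form a matroid, called a \emph{gammoid}. Over a sufficiently large finite field, a linear representation can be computed in randomized polynomial time with exponentially small error~\cite{Marx}.

\section{Bounded walk width: the algorithm}\label{sec:kernel}

This section proves Theorem~\ref{thm:search}. We first develop the tools for digraphs.

\subsection{Represented families}

Let $\F$ be a field of size $2^q$, where $q$ is a sufficiently large polynomial in the input size. A map $\phi\colon N\to\F^K$ \emph{represents} a family $\mathcal U$ of subsets of $N$ \emph{in dimension $K$} if every $U\in\mathcal U$ equals $\{x:\ell(\phi(x))\ne0\}$ for some linear functional $\ell$. Our algorithms handle only $\phi$, and never list $\mathcal U$. We use four operations.
\begin{enumerate}
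\item[(R1)] The family of all subsets of a given $S\subseteq N$ is represented in dimension $|S|$, by unit vectors on $S$ and zero elsewhere.
\item[(R2)] The products $U\times U'$ of members of two represented families are represented by $\phi(x)\otimes\phi'(x')$.
\item[(R3)] For a given relation $Q\subseteq N\times N'$, the images $U+Q$ are represented by $y\mapsto\sum_{(x,y)\in Q}r_{xy}\phi(x)$, with random coefficients $r_{xy}$.
\item[(R4)] For $N_0\subseteq N$, choose at most $K$ elements of $N_0$ whose vectors span $\phi(N_0)$. These elements meet every $U\in\mathcal U$ that meets $N_0$. Consequently, if we remove such a spanning set from $N$ repeatedly, $\kappa$ times in all, then the at most $\kappa K$ removed elements contain every $U\in\mathcal U$ with $|U|\le\kappa$.
\end{enumerate}
All ground sets will have polynomial size, so all families have at most $2^{\mathrm{poly}}$ members. Each random choice fails for a given member with probability at most $2^{\mathrm{poly}}/|\F|$. By a union bound, we may assume that all choices succeed for all members. The dimensions do not depend on $q$.

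\subsection{Closest sets and cuts}

Let $G$ be a digraph in which each arc is \emph{soft} or \emph{crisp}; only soft arcs can be cut. Let $\delta(U)$ be the number of arcs leaving $U$, or $\infty$ if one of them is crisp. A set $U\supseteq A$ is \emph{$A$-closest} if $\delta(U')>\delta(U)$ whenever $A\subseteq U'\subsetneq U$. Every $W\supseteq A$ contains an $A$-closest set $U$ with $\delta(U)\le\delta(W)$: among the sets between $A$ and $W$, take an inclusion-minimal minimizer of $\delta$.

\begin{lemma}\label{lem:closest}
Given $G$, an integer $\kappa$, and a representation $\phi$ of a family $\mathcal A$ of node sets in dimension $K$, one can compute a representation in dimension $K(\kappa+1)$ of
\[
\{U: U\text{ is $A$-closest for some }A\in\mathcal A,\ \delta(U)\le\kappa\}.
\]
\end{lemma}

\begin{proof}
Subdivide each soft arc by a \emph{gate}, and replace each original node by $\kappa+1$ twins. For each node $s$, add $\kappa+1$ private sources with arcs to all twins of $s$. Represent the gammoid of all private sources so that the sources are the unit vectors. Write the vector of a fixed twin of $x$ as $f(x)=(f_s(x))_s$, with $f_s(x)\in\F^{\kappa+1}$. The sources have no incoming arcs. Hence the projection $f_A$ to the coordinates of $A$ represents the gammoid of the sources of $A$.

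Let $U\ne\emptyset$ be $A$-closest with $\delta(U)\le\kappa$, and let $X$ be the set of gates on the arcs leaving $U$. We claim that $X$ together with the fixed twin of $x$ is linked from the sources of $A$ if and only if $x\in U$. For $x\notin U$ it is not linked, because $X$ is a separator.

Suppose it is not linked for some $x\in U$. By Menger's theorem there is a separator $\Sigma$ with $|\Sigma|\le|X|\le\kappa$. It misses a twin and a private source of every node. Let $U'\supseteq A$ consist of the nodes of $U$ that have a twin reachable from the sources of $A$ after $\Sigma$ is removed. Every arc leaving $U'$ has a gate in $\Sigma$, so $\delta(U')\le\delta(U)$. This forces $U'=U$ and $\Sigma=X$. But then the fixed twin of $x$ is reachable, a contradiction.

Thus the span $W$ of the vectors $f_A$ of the gates in $X$ has dimension at most $\kappa$, and it contains $f_A(x)$ exactly when $x\notin U$. Choose random $(\kappa+1)\times(\kappa+1)$ matrices $Q_s$, and put
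\[
\psi(x)=\sum_s\phi(s)\otimes Q_sf_s(x).
\]
Let $\ell$ be a functional that defines $A$. Then $(\ell\otimes\mathrm{id})\psi(x)$ is the image of $f_A(x)$ under a uniformly random linear map to $\F^{\kappa+1}$. With high probability, this map sends no $f_A(x)$ with $x\in U$ into the image of $W$. As $\F$ is large, some functional vanishes on the image of $W$ and on none of these vectors. It defines $U$.
\end{proof}

The next lemma is the cut-covering lemma of~\cite{KW}, with the number of terminals replaced by a dimension.

\begin{lemma}\label{lem:cover}
Given $G$, $\kappa$, and representations of families $\mathcal A,\mathcal B$ of node sets in dimension at most $K$, one can compute a set $Y$ of at most $\kappa K^2(\kappa+1)^2$ arcs with the following property. Whenever $A\in\mathcal A$ can be cut from $B\in\mathcal B$ by at most $\kappa$ arcs, $Y$ contains a minimum such cut.
\end{lemma}

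\begin{proof}
For such a pair, let $U$ be an inclusion-minimal source side of a minimum cut, and $U'$ an inclusion-minimal sink side. Then $U$ is $A$-closest, and $U'$ is $B$-closest in the reversed graph. There are at most $\kappa$ arcs from $U$ to $U'$, and they include every arc that lies in all minimum cuts. By Lemma~\ref{lem:closest} and (R2), these arc sets are represented in dimension $K^2(\kappa+1)^2$. Use (R4) to mark all of them.

If some soft arc is unmarked, make it crisp and start again. This changes none of the relevant minimum cut values. When all soft arcs are marked, return them.
\end{proof}

\begin{lemma}\label{lem:tuples}
Fix $d\ge0$. Given a digraph $G$ with only soft arcs, $S\subseteq V(G)$, $\kappa$, and $\cF\subseteq V(G)^d$, one can compute a set $Y$ of $(|S|+\kappa)^{\Oh(1)}$ arcs with the following property. Let $A\subseteq S$, and let $U$ be $A$-closest with $\delta(U)\le\kappa$ and $U^d\cap\cF=\emptyset$. Then there is $X\subseteq Y$ with $|X|\le d\,\delta(U)$ such that no tuple of $\cF$ has all its entries reachable from $A$ in $G-X$.
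\end{lemma}

\begin{proof}
We compute arc sets $Y_1,\dots,Y_d$ in turn. For every pair $(A,U)$ as in the statement we define $X_i\subseteq Y_i$, and let $U_i$ be the set reachable from $A$ in $G-X_i$. We maintain that
\[
(U_1\times\dots\times U_i\times U^{d-i})\cap\cF=\emptyset .
\]
This holds for $i=0$. For $i\ge1$, put
\[
B_i=\{t_i:\ t\in\cF,\ t_l\in U_l\text{ for }l<i,\ t_l\in U\text{ for }l>i\}.
\]
By the invariant for $i-1$, the set $B_i$ is disjoint from $U$. So $A$ can be cut from $B_i$ by at most $\delta(U)$ arcs.

The sets $U$ are represented in polynomial dimension by (R1) and Lemma~\ref{lem:closest}. The sets $U_l$ with $l<i$ are too, as we check below. Hence so are the sets $B_i$, by (R2) and (R3). Lemma~\ref{lem:cover} gives a set $Y_i$ that contains a minimum cut $X_i$ from $A$ to $B_i$. This restores the invariant.

The set $U_i$ is the image, under reachability in $G-Y_i$, of a subset of the nodes of $S$ and the heads of arcs of $Y_i$. By (R1) and (R3), the sets $U_i$ are represented in dimension $|S|+|Y_i|$. Finally, take $Y=\bigcup_i Y_i$ and $X=\bigcup_i X_i$.
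\end{proof}

\subsection{Reducing to a graph problem}

Let $\Gamma$ have walk width at most $h\ge1$. Let $I$ have $n\ge2$ constraints, and let $k\ge1$. The \emph{implication graph} $G$ has a node $(v,A)$ for each variable $v$ and each $A\subseteq D$. Each edge from $u$ to $v$ with label $R$ gives soft arcs $(u,A)\to(v,A+R)$, one for each $A$. These arcs have the same owner as the edge. Every constraint owns at most $b$ arcs, for a constant $b$. Put $\kappa=bk$.

A node $(v,A)$ is \emph{true} under $\alpha$ if $\alpha(v)\in A$. Only arcs owned by violated constraints can leave the set of true nodes.

For $0\le j\le h$, a \emph{$j$-certificate} consists of a tuple of $2j$ nodes, called its \emph{triggers}, and $h-j$ walks of $I$. We require that no assignment makes all triggers true and respects all the walks. This depends only on the triggers and on the ends and relations of the walks, for which there are polynomially many possibilities. So we can list the trigger tuples of all $j$-certificates in polynomial time. We can also impose a bound on the total length of the walks, or require that they avoid given constraints.

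For a set $M$ of variables and an assignment $\alpha$, let $A(M,\alpha)=\{(v,\{\alpha(v)\}):v\in M\}$. Fix an $A(M,\alpha)$-closest set $U(M,\alpha)$ of true nodes with $\delta(U(M,\alpha))\le b\cdot\mathrm{cost}(\alpha)$.

\begin{lemma}\label{lem:hit}
Given $M$ and $j$, one can compute a set $H$ of $(|M|+k+\log n)^{\Oh(1)}$ constraints with the following property. For every $\alpha$ of cost at most $k$, every $j$-certificate whose triggers lie in $U(M,\alpha)$ has a walk that uses a constraint of $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closest} and (R2), the sets $U(M,\alpha)^{2j}$ are represented in some dimension $K=(|M|+k)^{\Oh(1)}$. Give every constraint length $1/n$, and let each edge have the length of its owner. Call a certificate \emph{light} if its walks have total length less than $1$.

Repeat the following $k\lceil\log_2n\rceil$ times. Among the trigger tuples of light $j$-certificates, choose at most $K$ that span all of them. Choose a light certificate for each chosen tuple. Double the length of every constraint used by a chosen certificate. Each round increases the total length by at most $K$, so it ends at most $\Lambda=1+Kk\lceil\log_2n\rceil$.

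\begin{claim}
At the end, for every $\alpha$ of cost at most $k$, no light $j$-certificate has its triggers in $U(M,\alpha)$.
\end{claim}
\begin{proofofclaim}
Let $Z$ be the set of constraints violated by $\alpha$. A certificate with triggers in $U(M,\alpha)$ has true triggers, so it uses a constraint of $Z$. Suppose such a certificate is light at the end, and hence in every round. By (R4), in every round some chosen certificate has its triggers in $U(M,\alpha)$. So every round doubles a constraint of $Z$ whose length is less than $1$. This can happen to each constraint at most $\lceil\log_2n\rceil$ times. At the end, therefore, all constraints of $Z$ have length at least $1$, a contradiction.
\end{proofofclaim}

Form a digraph on the pairs $(v,Q)$, where $v$ is a variable and $Q\subseteq D^2$. For each edge from $u$ to $v$ with label $R$, it has the arcs $(u,Q)\to(v,QR)$, each $h$ times as long as the edge. The total length is $\Oh(\Lambda)$. Apply Theorem~\ref{thm:CKR}, and let $H$ be the set of owners of the returned arcs.

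Every walk that avoids $H$ can be replaced by a walk of length less than $1/h$ with the same ends and the same relation. So a certificate that avoids $H$ has the same triggers as a light one. The lemma now follows from the claim.
\end{proof}

\subsection{Completing the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Let $M_0=\emptyset$. For $j=0,\dots,h$, do the following.
\begin{enumerate}
\item Compute $H_j$ from $M_j$ and $j$ by Lemma~\ref{lem:hit}.
\item Let $\cF_j$ be the set of trigger tuples of the $j$-certificates whose walks avoid $H_j$.
\item Compute $Y_j$ by Lemma~\ref{lem:tuples}, for $\cF_j$ and $S=\{(v,\{a\}):v\in M_j,\ a\in D\}$.
\item Let $M_{j+1}$ consist of $M_j$ and the variables of the constraints in $H_j$.
\end{enumerate}
Let $Y$ be the set of owners of the arcs in $\bigcup_jY_j$. Since $h$ is a constant, $|Y|=(k+\log n)^{\Oh(1)}$.

Suppose $\opt(I)\le k$, and let $\alpha$ be an optimal assignment. Write $A_j=A(M_j,\alpha)$. By Lemma~\ref{lem:hit}, no tuple of $\cF_j$ lies within $U(M_j,\alpha)$. Lemma~\ref{lem:tuples} gives $X_j\subseteq Y_j$, of size at most $2jb\cdot\opt(I)$, such that no tuple of $\cF_j$ is reachable from $A_j$ in $G-X_j$. Let $X=\bigcup_jX_j$, and let $Z\subseteq Y$ be the set of owners of its arcs. Then $|Z|\le C\cdot\opt(I)$ for $C=h(h+1)b$.

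\begin{claim}
$I-Z$ is satisfiable.
\end{claim}
\begin{proofofclaim}
Suppose not. We construct, for each $j\le h$, a $j$-certificate whose walks lie in $I-Z$ and whose triggers are reachable from $A_j$ in $G-X$. For $j=0$ it exists by the definition of walk width.

Given such a $j$-certificate, its trigger tuple is not in $\cF_j$. So one of its walks uses a constraint of $H_j$. For $j=h$ there are no walks, and this is the desired contradiction. For $j<h$, write this walk as $w_1w_2$, where $w_1$ leads from $u$ to a variable $z\in M_{j+1}$ and $w_2$ leads from $z$ to $v$. Replace it by the two triggers
\[
\big(u,\{\alpha(z)\}+w_1^{-1}\big)\qquad\text{and}\qquad\big(v,\{\alpha(z)\}+w_2\big).
\]
An assignment that makes both true respects $w_1w_2$, so we obtain a $(j+1)$-certificate. Both new triggers are reachable from $(z,\{\alpha(z)\})\in A_{j+1}$ in $G-X$. The old triggers remain reachable, as $A_j\subseteq A_{j+1}$.
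\end{proofofclaim}

If $\log n\le k^2$, then $|Y|=k^{\Oh(1)}$ and we are done. Otherwise $Y$ has only $2^{\Oh(k\log\log n)}=n^{\Oh(1)}$ subsets of size at most $Ck$. We test them all and return a smallest deletion set among them, or $\emptyset$ if there is none.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\Gamma$ has a majority polymorphism and bounded walk width, then $\MinCSP{\Gamma}$ has a randomized $C$-approximate polynomial kernel for some constant $C$.
\end{lemma}

\begin{proof}
Compute $Y$ by Theorem~\ref{thm:search}. If $I-Y$ is unsatisfiable, then $\opt(I)>k$ and all assignments have the same value. Otherwise, let $V$ be the set of variables of $Y$. For every set of at most two variables of $V$, compute the projection to it of the solution set of $I-Y$. Only finitely many relations arise in this way, so each is defined by a gadget over $\Gamma$ of constant size. Let $I'$ consist of $Y$ and crisp copies of these gadgets, and let $k'=k$.

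By the majority polymorphism, an assignment on $V$ extends to the gadgets if and only if it extends to a solution of $I-Y$. Such an extension can be found in polynomial time. So every assignment of $I'$ of cost at most $k$ lifts to an assignment of $I$ of no larger cost. Moreover, $\opt(I')\le C\cdot\opt(I)$ whenever $\opt(I)\le k$. These two facts give the ratio $C$ for values.
\end{proof}

\section{Majority and symmetric polymorphisms}\label{sec:majority}

This section proves Theorem~\ref{thm:walk}. Fix a majority operation $m$ and symmetric operations $s_n$ of all arities on $D$, with $s_n(x,\dots,x)=x$. Write $f=s_2$. A set or relation is \emph{invariant} if all these operations preserve it.

Let $U$ be invariant. A nonempty invariant set $A\subseteq U$ is \emph{convex in $U$} if $m(a,b,c)\in A$ whenever $a,b,c\in U$ and at least two of them lie in $A$. Singletons are convex. So are nonempty intersections of convex sets, and images of convex sets under subdirect invariant relations.

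Convex sets have the \emph{Helly property}: if they intersect pairwise, then they have a common element. For three sets, apply $m$ to elements of the three pairwise intersections. The general case follows by induction.

\subsection{Common loops}

\begin{lemma}\label{lem:loop}
Let $U$ be nonempty and invariant, and let $\mathcal T$ be a set of invariant subdirect relations on $U$. Then some $b\in U$ satisfies $(b,b)\in T$ for all $T\in\mathcal T$.
\end{lemma}

\begin{proof}
We use induction on $|U|$ and assume $|U|>1$. Add equality to $\mathcal T$, and close it under composition and converse. It suffices to find a convex $A\subsetneq U$ that meets $A+T$ for every $T\in\mathcal T$.

Indeed, the sets $A+T$ then intersect pairwise, so their intersection $S\subseteq A$ is nonempty. Let $a\in S$ and $T,T'\in\mathcal T$. As $a\in A+T'T^{-1}$, the convex set $\{a\}+T$ meets $A+T'$. By the Helly property it meets $S$. Thus every $T$ restricts to a subdirect relation on $S$, and induction applies.

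Call a convex set $A$ \emph{heavy} if $f(a,U)\subseteq A$ for some $a\in U$. If $A$ is heavy and $(a,a')\in T$, then $f(a',U)\subseteq A+T$. So $f(a,a')$ lies in both $A$ and $A+T$. We may therefore assume that $U$ is the only heavy set.

Let $\theta$ be a maximal proper invariant equivalence relation on $U$, and let $Q=U/\theta$. Taking preimages shows that $Q$ is the only heavy subset of $Q$.

\begin{claim}
Every subdirect invariant relation $T$ on $Q$ is either $Q^2$ or the graph of an automorphism.
\end{claim}
\begin{proofofclaim}
Suppose first that $\{c\}+T=Q$ for some $c$. For $(a,b)\in T$, the convex set $\{f(c,a)\}+T$ contains $f(Q,b)$, so it equals $Q$. Hence the convex set $\bigcap_{b\in Q}(\{b\}+T^{-1})$ contains $f(c,Q)$. It therefore equals $Q$, that is, $T=Q^2$.

Next suppose that $TT^{-1}=Q^2$. The sets $\{a\}+T$ intersect pairwise, so they have a common element. The previous paragraph, applied to $T^{-1}$, gives $T=Q^2$.

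In general, the transitive closure of $P=TT^{-1}$ is an invariant equivalence relation. By the choice of $\theta$, it is equality or $Q^2$. In the first case $T$ is a bijection. In the second case $P^{2^j}=Q^2$ for some $j$. Repeated use of the previous paragraph gives $P=Q^2$, and then $T=Q^2$.
\end{proofofclaim}

Apply $s_{|Q|}$ to a list of all elements of $Q$. The result is fixed by every automorphism of $Q$. By the claim, it has a loop in $T/\theta$ for every $T\in\mathcal T$. The corresponding class of $\theta$ is the required set $A$.
\end{proof}

\subsection{Restricting to a convex set}

A \emph{network} has finitely many variables $v$, each with a nonempty invariant \emph{domain} $L_v$. Its edges are labelled by invariant relations $R\subseteq D^2$ and can be traversed in both directions. For an edge from $u$ to $v$, we require that $L_u$ and $L_v$ are contained in the respective projections of $R$. Realizations of walks must take values in the domains, and $[w]$ and $A+w$ are defined accordingly. The network is \emph{consistent} if every walk has a realization.

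The requirement on projections has the following consequence, for either direction of an edge:
\begin{equation}\label{eq:H}
\text{if $a,a',a''\in L_u$ and two of them are $R$-related to $b$, then so is $m(a,a',a'')$.}
\end{equation}

Consider a network that is a path, with positions $0,\dots,n$ from left to right. A \emph{strand} is a realization of a monotone walk. By reusing its values, a strand realizes every walk that stays within its interval; we call this \emph{folding}. A walk $W$ is a \emph{spiral} if every maximal leftward run ends at the leftmost position visited so far, and every maximal rightward run ends at the rightmost one. We write $\min W$ for its leftmost position. A \emph{pin} is a position $i$ together with a convex subset of $L_i$.

\begin{lemma}\label{lem:pins}
Consider a path network with at least one pin. Suppose that $C+W$ meets $C'+W'$ whenever $W,W'$ are spirals that start at pins with sets $C,C'$ and end at the same position. Then some strand on $0,\dots,n$ takes a value in the set of every pin.
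\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ this is the Helly property. Let $n\ge1$. Let $V^t\subseteq L_n$ be the set of final values of strands on $t,\dots,n$, so that $V^0\subseteq\dots\subseteq V^n$.

A \emph{signal} is a set $\sigma=C+W$, where $W$ is a spiral from a pin to position $n$. The last run of $W$ starts at $d=\min W$, so $\sigma\subseteq V^d$. Moreover, $\sigma$ is convex in $V^d$. To see this, take two realizations of $W$ that start in $C$ and a folded strand on $d,\dots,n$, and apply $m$.

\begin{claim}
Some $r\in V^0$ lies in all signals.
\end{claim}
\begin{proofofclaim}
By the Helly property in $V^0$, it suffices to show that $\sigma\cap\sigma'\cap V^0\neq\emptyset$ for any two signals $\sigma=C+W$ and $\sigma'=C'+W'$. Let $d$ be the smaller of $\min W$ and $\min W'$. By assumption $\sigma\cap\sigma'$ is nonempty, and it lies in $V^d$.

Suppose that $t<d$ and $a''\in\sigma\cap\sigma'\cap V^{t+1}$. Extending $W$ and $W'$ by a run from $n$ to $t$ gives two spirals. So there are $a\in\sigma$ and $a'\in\sigma'$ that lie on strands with a common value at position $t$. Apply $m$ to these two strands and a strand of $a''$, on the positions $t+1,\dots,n$. By~\eqref{eq:H}, the result extends to position $t$. Thus $m(a,a',a'')\in V^t$. It also lies in $\sigma\cap\sigma'$, by convexity. Downward induction on $t$ finishes the proof.
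\end{proofofclaim}

The value $r$ lies in the sets of all pins at position $n$. Delete this position. Add a pin at $n-1$, whose set $C_r$ consists of the neighbours of $r$ in $L_{n-1}$. This set is nonempty because $r\in V^0$, and convex by~\eqref{eq:H}. It remains to check the hypothesis for the shorter path.

Two spirals from the new pin are both realized by folding a strand on $0,\dots,n$ that ends in $r$. So let $W$ start at an old pin with set $C$, let $W'$ start at the new pin, and let both end at position $p$. Put $t=\min W'$. Then $p=t$ or $p=n-1$.
\begin{itemize}
\item Suppose $p=t$. The walk $W$ followed by a run to $n$ is a spiral. So a strand joins some $a\in C+W$ to $r$. Folding it shows that $a\in C_r+W'$.
\item Suppose $p=n-1$ and $t\ge\min W$. The walk $W$ followed by one step to $n$ is a spiral. So there is $a\in(C+W)\cap C_r$, and $a$ lies on a strand that starts at $\min W$. Folding it shows that $a\in C_r+W'$.
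\item Suppose $p=n-1$ and $t<\min W$. The walk $W$ followed by runs to $t$ and then to $n$ is a spiral. So some $a\in C+W$ and $a'\in C_r$ lie on strands with a common value at $t$. Realize $W'$ on the strand of $a'$ until its last visit to $t$, and on the strand of $a$ afterwards. Again $a\in C_r+W'$.\qedhere
\end{itemize}
\end{proof}

In a general network, call $A\subseteq L_x$ \emph{free} if $A+q$ meets $A$ for every closed walk $q$ at $x$.

\begin{lemma}\label{lem:restrict}
If a network is consistent and $A$ is free and convex in $L_x$, then the network remains consistent when $L_x$ is replaced by $A$.
\end{lemma}

\begin{proof}
Take a walk that visits $x$. Unfold it into a path network with the old domains, and pin every copy of $x$ with $A$. Two spirals from pins to a common position form a closed walk at $x$. So Lemma~\ref{lem:pins} applies.
\end{proof}

\subsection{Finding a free value}

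Let $\pi$ be a walk that starts at $x$. For each $b$ in the range of $[\pi]$, let $\row(b)=\{a:(a,b)\in[\pi]\}$. These sets are the \emph{rows} of $\pi$.

\begin{lemma}\label{lem:row}
In a consistent network, every walk $\pi$ has a free row.
\end{lemma}

\begin{proof}
We use induction on the number of sets that are unions of rows of $\pi$, over all networks at once. Let $U$ be the range of $[\pi]$.

Suppose first that $\row(b)+w\ne\emptyset$ for all $b\in U$ and all walks $w$ from $x$. Then the relations $[\pi^{-1}q\pi]$, for closed walks $q$ at $x$, are subdirect on $U$. Lemma~\ref{lem:loop} gives a common loop $b$, and $\row(b)$ is free.

Otherwise, take a shortest walk $w$ from $x$ such that $\row(b_0)+w=\emptyset$ for some $b_0\in U$. Let $U_0=\{b\in U:\row(b)+w\ne\emptyset\}$. No $b\in U_0$ has $\row(b)\subseteq\row(b_0)$. Hence the rows indexed by $U_0$ have strictly fewer unions than the rows indexed by $U$.

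The rows of the walk $\pi\pi^{-1}w$ are the sets $\bigcup_{b\in N(c)}\row(b)$, where
\[
N(c)=\{b\in U: c\in\row(b)+w\}\subseteq U_0 .
\]
By induction, one of them is free. Fix the corresponding $c$, and put $A=N(c)$.

The set $A$ is convex in $U$. Indeed, let two of $b,b',b''\in U$ lie in $A$. By the minimality of $w$, the third starts a realization of $\pi^{-1}w$ without its last edge. Apply $m$ to the three realizations, and use~\eqref{eq:H} on the last edge.

Extend the network by a pendant path at $x$. The path is a fresh copy of $\pi$, followed by an equality edge to a new variable $y$ with domain $U$.

\begin{claim}
The extended network is consistent, and $A$ is free at $y$.
\end{claim}
\begin{proofofclaim}
Consider an excursion from $x$ into the pendant path and back. By folding, its relation contains that of the straight excursion to the same depth. The latter is the relation of a closed walk in the old network. Every walk that meets the pendant path extends to a closed walk at $x$, so consistency follows.

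A closed walk at $y$ that avoids $x$ is realized by folding a strand through any $b\in A$. Any other closed walk at $y$ has a relation that contains $[\pi^{-1}q\pi]$, for some closed walk $q$ at $x$ in the old network. This relation meets $A\times A$, because $\bigcup_{b\in A}\row(b)$ is free.
\end{proofofclaim}

By Lemma~\ref{lem:restrict}, we may replace the domain of $y$ by $A$. The rows of the pendant path are now the sets $\row(b)$ with $b\in A\subseteq U_0$. By induction, one of them is free in the new network, and hence in the old one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Retract $\Gamma$ onto its core. Walks remain realizable, and composing with the retraction preserves the majority and symmetric polymorphisms. In a core, $x\mapsto s_n(x,\dots,x)$ is an automorphism. After composing with its inverse, we may assume that it is the identity.

Turn $I$ into a network as follows. Every variable gets the full domain. Replace each edge from $u$ to $v$ with label $R$ by a path $u,u',v',v$ with labels equality, $R$, and equality. The domains of $u'$ and $v'$ are the two projections of $R$. These domains are enforced in $I$ by the edges with $i=j$. So every walk of the network corresponds to a walk of $I$, and the network is consistent.

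Lemma~\ref{lem:row}, applied to the walk of length zero at $x$, gives a free singleton. By Lemma~\ref{lem:restrict} we may restrict $x$ to it. Do this for every variable in turn. The resulting assignment satisfies all edges. By the majority polymorphism, it satisfies all constraints.
\end{proof}

\section{$\MinCSP{\Gamma}$ dichotomy}\label{sec:dich}

Throughout this section, $\Gamma$ has a majority polymorphism $m$. Operations act on tuples and assignments coordinatewise.

\subsection{Indivisible pairs}

Let $\lambda,\rho\in D^X$ for a finite set $X$. Define
\[
\Theta(\lambda,\rho)=\{(t(\lambda,\lambda,\rho),\,t(\lambda,\rho,\rho)):\ t\text{ a ternary polymorphism of }\Gamma\}.
\]
This is the smallest set of pairs that is closed under polymorphisms and contains $(\lambda,\lambda)$, $(\lambda,\rho)$, and $(\rho,\rho)$. With any pair $(p,q)$ it also contains $(p,p)$ and $(q,q)$. Hence the relation $(p,q)\preceq(\lambda,\rho)$, defined by $(p,q)\in\Theta(\lambda,\rho)$, is a preorder.

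A \emph{subdivision} of $(\lambda,\rho)$ is a sequence $\lambda=p_0,\dots,p_n=\rho$, with $n\ge1$, all of whose \emph{steps} $(p_{i-1},p_i)$ lie in $\Theta(\lambda,\rho)$. The pair $(\lambda,\rho)$ is \emph{indivisible} if every subdivision has a step $(p,q)\succeq(\lambda,\rho)$. By induction along $\preceq$, every pair has a subdivision into indivisible steps.

The pair $(\lambda,\rho)$ is \emph{good} if some $g$ preserving $\Gamma$ satisfies
\[
g(\lambda_x,\{\lambda_x\},\rho_x)=\lambda_x\quad\text{and}\quad g(\lambda_x,\{\rho_x\},\rho_x)=\rho_x\qquad\text{for all }x\in X.
\]

\begin{lemma}\label{lem:chain}
$\Gamma$ has a set chain if and only if every indivisible pair is good.
\end{lemma}

\begin{proof}
Suppose that every indivisible pair is good. View the two projections $D^2\to D$ as tuples indexed by $X=D^2$, and subdivide this pair into indivisible steps. Each step consists of the operations $t(x,x,y)$ and $t(x,y,y)$ for some polymorphism $t$. If $g$ witnesses that the step is good, take the map
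\[
(x,S,y)\mapsto g\big(t(x,x,y),\,\{t(x,s,y):s\in S\},\,t(x,y,y)\big).
\]
These maps, in order, form a set chain.

Conversely, let $(\lambda,\rho)$ be indivisible, and write $\Theta=\Theta(\lambda,\rho)$. Let $E$ be the set of pairs $(g(\lambda,\{\lambda\},\rho),\,g(\lambda,\{\rho\},\rho))$, over all $g$ preserving $\Gamma$. Then $E$ is closed under polymorphisms. Every entry of a pair in $E$ or $\Theta$ has the form $p=b(\lambda,\rho)$ for a binary polymorphism $b$, and for such $p$ both sets contain $(p,p)$. A set chain gives a path from $\lambda$ to $\rho$ in $E$.

We turn it into a path in $E\cap\Theta$. Suppose that $(p,\rho)\in\Theta$ and that $p=p_0,\dots,p_n=\rho$ is a path in $E$ with $n\ge2$. The tuples $q_j=m(p,p_j,\rho)$ also form a path from $p$ to $\rho$ in $E$. Moreover,
\[
(p,q_1)=m\big((p,p),(p_1,p_1),(p,\rho)\big)\in\Theta,\qquad
(q_1,\rho)=m\big((p,\rho),(p_1,p_1),(\rho,\rho)\big)\in\Theta .
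\]
So we can take the first step and continue from $q_1$ with a shorter path.

By indivisibility, some step $(p,q)\in E$ of the resulting path has $(\lambda,\rho)\in\Theta(p,q)$. Since $\Theta(p,q)\subseteq E$, the pair $(\lambda,\rho)$ is good.
\end{proof}

We associate with $(\lambda,\rho)$ a language $\Delta(\lambda,\rho)$ on $D^3$. It contains equality and the following relations:
\begin{itemize}
\item $R_{a,b}=\{((a_i,c_i,b_i))_i: c\in R\}$, for all $R\in\Gamma$ and $a,b\in R$;
\item the singletons $\mathit{left}_x=\{(\lambda_x,\lambda_x,\rho_x)\}$ and $\mathit{right}_x=\{(\lambda_x,\rho_x,\rho_x)\}$, for all $x\in X$.
\end{itemize}
The operation $m$, applied coordinatewise, is a majority polymorphism of this language.

\begin{lemma}\label{lem:good}
The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\lambda,\rho)$ is good.
\item[(b)] $\Delta(\lambda,\rho)$ has symmetric polymorphisms of all arities.
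\item[(c)] Every instance over $\Delta(\lambda,\rho)$ in which all walks have realizations is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ witness (a). Map the arguments $(a,c_1,b),\dots,(a,c_n,b)$ to $(a,g(a,\{c_1,\dots,c_n\},b),b)$. Map all other lists of arguments to a fixed element. This is a symmetric polymorphism, so (b) holds. Theorem~\ref{thm:walk} shows that (b) implies (c).

Assume (c), and form an instance on the variables $(a,S,b)\in D\times\mathcal P(D)\times D$. For all $R\in\Gamma$, $a,b\in R$, and nonempty $T\subseteq R$, impose $R_{a,b}$ on the tuple $((a_i,T_i,b_i))_i$. Impose $\mathit{left}_x$ on $(\lambda_x,\{\lambda_x\},\rho_x)$, and $\mathit{right}_x$ on $(\lambda_x,\{\rho_x\},\rho_x)$. Every walk can be realized step by step, using at the variable $(a,S,b)$ a value in $\{a\}\times S\times\{b\}$. The middle coordinate of a solution witnesses (a).
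\end{proof}

\subsection{The positive case}

\begin{lemma}\label{lem:width}
If every indivisible pair is good, then $\Gamma$ has bounded walk width.
\end{lemma}

\begin{proof}
Let $I$ be unsatisfiable, and take $O\to I$ from Theorem~\ref{thm:DK}. Walks of $O$ map to walks of $I$ with the same relations. So it suffices to find boundedly many jointly contradictory walks in $O$.

Let $B_0,\dots,B_n$ be the bags, with $n\ge1$. List each $B_i$ as a tuple $x^i$ of length $p$, with repetitions if needed. For $i<j$, let $O[i,j]$ consist of the variables of $B_i,\dots,B_j$ and the constraints that lie within one of these bags. Its \emph{ports} are $x^i$ and $x^j$. Let $e[i,j]\subseteq D^p\times D^p$ be the set of pairs of port values of its solutions. Then $e[i,l]=e[i,j]\,e[j,l]$ for $i<j<l$, and $e[0,n]=\emptyset$.

Apply Theorem~\ref{thm:Simon} to the word $e[0,1],\dots,e[n-1,n]$. For each node $[i,j]$ of the tree, we choose a set of walks whose size is bounded in terms of the height of the node. We ensure that every assignment $\alpha$ respecting these walks has $(\alpha(x^i),\alpha(x^j))\in e[i,j]$. At the root this proves the lemma.

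At a leaf, take all distinct edges of $O[i,j]$; the majority polymorphism shows that this suffices. At a node with two children, take the union of their sets.

Now let the node have at least three children, all with the same idempotent value $e=e[i,j]$. Let the first child be $[i,i']$ and the last $[j',j]$. Take the sets of these two children. Add one walk of $O[i',j']$ for each possible combination of two ends in $B_{i'}\cup B_{j'}$ and a relation.

Let $\alpha$ respect all these walks. Let $a,a',b',b$ be its values on $x^i,x^{i'},x^{j'},x^j$. Then $(a,a')\in e$ and $(b',b)\in e$. Since $e$ is idempotent, these pairs are joined by arbitrarily long paths in $e$, on which some tuple repeats. Hence there are $\lambda,\rho\in D^p$ with
\[
(a,\lambda),(\lambda,\lambda),(\lambda,a')\in e\qquad\text{and}\qquad(b',\rho),(\rho,\rho),(\rho,b)\in e.
\]
It remains to show that $(\lambda,\rho)\in e$, since this implies $(a,b)\in e$.

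\begin{claim}
Every walk in $O[i,j]$ has a realization that agrees with $\lambda$ at all visits to $x^i$, and with $\rho$ at all visits to $x^j$.
\end{claim}
\begin{proofofclaim}
Take a solution of $O[i,i']$ with port values $(\lambda,a')$, and a solution of $O[j',j]$ with port values $(b',\rho)$. They agree with $\alpha$ on $B_{i'}\cup B_{j'}$, so they combine into a partial assignment $\gamma$.

Split the walk at all visits to the domain of $\gamma$. A piece between two such visits is either an edge of the first or last child, or a walk of $O[i',j']$ with both ends in $B_{i'}\cup B_{j'}$. In both cases $\gamma$ respects it. An initial or final piece is handled by traversing it out and back. If the walk never visits the domain of $\gamma$, use any solution of $O[i,j]$; one exists because $e\neq\emptyset$.
\end{proofofclaim}

Let $\beta_0$ and $\beta_1$ be solutions of $O[i,j]$ with port values $(\lambda,\lambda)$ and $(\rho,\rho)$. Subdivide $(\lambda,\rho)$ into indivisible steps, and consider a step $(q,q')=(t(\lambda,\lambda,\rho),t(\lambda,\rho,\rho))$. The solutions $\beta_0'=t(\beta_0,\beta_0,\beta_1)$ and $\beta_1'=t(\beta_0,\beta_1,\beta_1)$ have port values $(q,q)$ and $(q',q')$.

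Form an instance over $\Delta(q,q')$. Replace each constraint $R(\bar v)$ of $O[i,j]$ by $R_{\beta_0'(\bar v),\beta_1'(\bar v)}(\bar v)$. Impose $\mathit{left}_s$ on $x^i_s$ and $\mathit{right}_s$ on $x^j_s$, for every $s\le p$. If $\omega$ is a realization from the claim, then $(\beta_0',\,t(\beta_0,\omega,\beta_1),\,\beta_1')$ realizes the same walk in the new instance, including any visits to the added unary constraints.

The pair $(q,q')$ is good, so by Lemma~\ref{lem:good} the new instance has a solution. Its middle coordinate shows that $(q,q')\in e$. This holds for every step, and $e$ is transitive. Therefore $(\lambda,\rho)\in e$.
\end{proof}

\subsection{Hard cases}

\begin{lemma}\label{lem:hard}
Suppose that $\Gamma$ contains equality and the constants, and that some indivisible pair $(\lambda,\rho)$ is not good. If $\MinCSP{\Gamma}$ has a $C$-approximate polynomial kernel for some constant $C$, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
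\end{lemma}

\begin{proof}
We may assume that $C$ is an integer. Let $r$ be the maximum arity in $\Gamma$. By Lemma~\ref{lem:good}, Theorem~\ref{thm:gap} applies to $\Delta(\lambda,\rho)$. We use it with the gap $C+2r$. Let $c$ be the resulting threshold for formulas of length $s$.

\begin{claim}\label{cl:gadget}
Given a formula $\varphi$ of length $s$, in polynomial time one can either conclude that it is unsatisfiable, or construct an instance $K$ over $\Gamma$ with two tuples $u,u'$ of port variables, indexed by $X$, such that:
\begin{enumerate}
\item $K$ has solutions $\beta_0$ and $\beta_1$ with port values $(\lambda,\lambda)$ and $(\rho,\rho)$;
\item the minimum cost with port values $(\lambda,\rho)$ is at most $c$ if $\varphi$ is satisfiable, and more than $Cc$ otherwise.
\end{enumerate}
\end{claim}
\begin{proofofclaim}
Let $J$ be the instance from Theorem~\ref{thm:gap}. Call $(a,b)$ the \emph{type} of the value $(a,z,b)$. Every constraint of $J$ other than equality prescribes a type for each of its variables.

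Form a graph on the variables of $J$ and one terminal for each type. Each equality gives an edge between its variables. Every other constraint gives an edge from each of its variables to the prescribed terminal. The edges of the constraints violated by any assignment form a multiway cut. Compute a $2$-approximate multiway cut~\cite{DJPSY}. If it has more than $2rc$ edges, then $\opt(J)>c$ and $\varphi$ is unsatisfiable.

Otherwise, delete the at most $2rc$ constraints that contribute an edge to the cut. Now each variable $v$ can be given a type $(\beta_0(v),\beta_1(v))$ that agrees with all remaining constraints. Obtain $K$ by replacing $R_{a,b}$ with $R$, $\mathit{left}_x(v)$ with $v=u_x$, and $\mathit{right}_x(v)$ with $v=u'_x$. Equalities are kept. This gives the first item.

Fix the port values to $(\lambda,\rho)$. The middle coordinate of an assignment of $J$ is an assignment of $K$ of no larger cost. Conversely, an assignment of $K$, together with the types, is an assignment of $J$ whose cost is larger by at most $2rc$. This gives the second item.
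\end{proofofclaim}

Given many formulas of length $s$, apply the claim to each, and discard those found to be unsatisfiable. If none remains, reject. Otherwise, let $K_1,\dots,K_n$ be the resulting instances, and let $k=Cc$. Introduce tuples of variables $u^0,\dots,u^n$, and identify the ports of $K_i$ with $(u^{i-1},u^i)$. Add crisp gadgets that enforce
\[
u^0=\lambda,\qquad u^n=\rho,\qquad (u^{i-1},u^i)\in\Theta(\lambda,\rho)\quad\text{for all }i.
\]
Such gadgets exist, because $\Gamma$ contains the constants and $\Theta(\lambda,\rho)$ is closed under polymorphisms. Call the resulting instance $I$.

Suppose that the formula of $K_i$ is satisfiable. Use $\beta_0$ on the instances before $K_i$, and $\beta_1$ on those after it. Give $K_i$ the port values $(\lambda,\rho)$. This shows that $\opt(I)\le c$.

Conversely, let $\gamma$ be an assignment of $I$ of cost at most $k$. It satisfies the crisp gadgets, so its values on $u^0,\dots,u^n$ form a subdivision of $(\lambda,\rho)$. By indivisibility, some $K_i$ has port values $(p,q)$ with
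\[
(p,q)=(t'(\lambda,\lambda,\rho),t'(\lambda,\rho,\rho))\qquad\text{and}\qquad(\lambda,\rho)=(t(p,p,q),t(p,q,q))
\]
for polymorphisms $t,t'$. Consider the assignment
\[
t\big(t'(\beta_0,\beta_0,\beta_1),\ \gamma,\ t'(\beta_0,\beta_1,\beta_1)\big)
\]
of $K_i$. It has port values $(\lambda,\rho)$. Its two outer arguments are solutions, so it satisfies every constraint of $K_i$ that $\gamma$ satisfies. By Claim~\ref{cl:gadget}, the formula of $K_i$ is satisfiable.

The first player now runs the kernel on $(I,k)$ and sends the result to the second player, who returns an optimal solution. The first player lifts it and accepts if its cost is at most $k$. This is correct: if some formula is satisfiable, the lifted solution has value at most $Cc=k$, and otherwise $\opt(I)>k$. The players exchange $s^{\Oh(1)}$ bits, regardless of the number of formulas. So Theorem~\ref{thm:DvM} applies. For a randomized kernel, one random string works for all inputs of a given length, and it is supplied as advice.
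\end{proof}

The instance $(I,k)$ is an OR-composition in the usual sense, so exact polynomial kernels are excluded as well.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ has a set chain. By Lemma~\ref{lem:chain}, every indivisible pair is good. By Lemma~\ref{lem:width}, $\Gamma$ has bounded walk width, and Lemma~\ref{lem:kernel} gives the kernel. If $\Gamma$ has no set chain, then by Lemma~\ref{lem:chain} some indivisible pair is not good, and Lemma~\ref{lem:hard} applies.
\end{proof}

\section{Conclusions}

For majority languages with equality and constants, constant-factor approximate polynomial kernels exist exactly when the walk width is bounded, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The natural next case is that of near-unanimity polymorphisms of higher arity. Theorem~\ref{thm:search} and the composition in Lemma~\ref{lem:hard} do not use a majority operation. Theorem~\ref{thm:walk}, however, fails in that setting, already for Boolean clauses of length three. A full classification seems to need a form of cut covering for obstructions that are detected by linear programming but not by walks.

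The classification of exact polynomial kernels also remains open. Theorem~\ref{thm:main} shows that, among the majority languages with equality and constants, only those with a set chain need to be considered. Finally, it would be interesting to derandomize our kernel, perhaps with the methods of~\cite{KK}.

\end{document}
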